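\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\head}[1]{\par\medskip\noindent{\it #1}\ }
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\Large\bf Ab initio structure solution in polynomial time\\ with overlapping Patterson peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We present a structure solution method whose success can be proved. It applies to a random structure of about $N$ atoms on a periodic grid of $V$ pixels, with noise comparable to the intensities themselves. The method recovers every atom with probability tending to one, in $V^{O(1+\mu)}$ operations, where $\mu=N^2/V$ measures the overlap of Patterson peaks. The time is thus polynomial for $N=C\sqrt V$ with any constant $C$. Earlier guarantees for grid data, obtained without periodicity, stop at $N=V^{1/2-\varepsilon}$, and at $V^{1/4-\varepsilon}$ with noise. We guess $O(1+\mu)$ atoms, amplify their weak signal along chains of Patterson vectors, and finish with one cycle of Fourier recycling.
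\end{abstract}

\section{Introduction}

Charge flipping, introduced by Oszl\'anyi and S\"ut\H o \cite{OS}, showed that a very simple iteration can solve structures of a few hundred atoms. The evidence was numerical, and a proof of convergence was left for the future. The method has since become a standard tool \cite{Pal}, and a first-order local analysis is available \cite{Mar}. To our knowledge, neither it nor its relatives have been proved to solve structures ab initio in polynomial time. Elser, Lan and Bendory \cite{ELB} identified the parameter that governs the difficulty. It is the density $\mu=N^2/V$ of Patterson peaks, where $V$ counts resolution elements. Their benchmarks have $2.4\le\mu\le39$, and the observed running time grows exponentially with $\mu$.

The rigorous algorithms work where most Patterson peaks are isolated. The methods of \cite{JOH,NW} treat aperiodic objects with $N\le V^{1/2-\varepsilon}$, so that $\mu\to0$. They start from the longest interatomic vectors, which have no counterpart in a crystal. The algebraic method of \cite{CEG} allows off-grid atoms, but needs about $2N^2$ exact intensities to separate all the peaks. The number-theoretic method of \cite{HS} needs exact data and the factorization of large integers. For periodic signals there are also results and conjectures on uniqueness \cite{BE} and recent stability estimates \cite{ZZ}, but these do not give an efficient search for the atoms.

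In this paper we give a polynomial-time method for every fixed $\mu$, with periodic and noisy data. Several ingredients are borrowed. Sums and products of shifted Patterson maps are classical \cite{Bue}. Guessing a few points to gain a constant factor comes from the planted clique problem \cite{AKS}, where product tests have also been used \cite{BBKS}. Chains of logarithmic length are summed by colour coding \cite{AYZ}, as in \cite{HoS}. Those analyses rely on a graph with independent edges. Here the background of the Patterson map is made by the very atoms we seek, so that independence is absent. The main new step, Lemma~\ref{moment}, controls this dependence.

\section{On the data and the random structure}

The unit cell is the grid $\Gamma=\Z_{n_1}\times\Z_{n_2}\times\Z_{n_3}$ with $V$ pixels and arbitrary $n_a\ge1$. No symmetry is used. There are $q$ kinds of atoms, with fixed weights $1=f_1<\dots<f_q$ and fixed abundances $\alpha_i>0$, $\sum\alpha_i=1$. We put $m_\nu=\sum_i\alpha_if_i^\nu$. The equal-atom case is $q=1$.

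Each pixel independently holds an atom of kind $i$ with probability $\alpha_ip$, where $p=N/V$, and is otherwise empty. The density $\rho(x)$ is the weight at $x$, or zero. The set of atoms is $S$, and $S_i$ contains those of kind $i$. The data are
$$I(h)=|F(h)|^2+\xi(h),\qquad F(h)=\sum_x\rho(x)e^{2\pi i h\cdot x},$$
at all nonzero frequencies $h$ of the grid, with $h\cdot x=\sum_a h_ax_a/n_a$. The errors $\xi(h)$ are independent centred Gaussians with standard deviation $\sigma N$, for any fixed $\sigma\ge0$. For comparison, the mean intensity is about $m_2N$. The model parameters and the cell content $|S_1|,\dots,|S_q|$ are taken as known.

Let $P(u)=\sum_z\rho(z)\rho(z+u)$ be the Patterson function, $\bar P=m_1^2\mu$ its mean at $u\ne0$, and $\omega=\rho-m_1p$. The cell content determines $\sum\omega$. We complete the data by $I(0)=(\sum\omega)^2+\xi(0)$, drawing $\xi(0)$ ourselves. The algorithm uses only the even function given by $Z(0)=0$ and, for $u\ne0$,
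\begin{align}
Z(u)=\frac1V\sum_hI(h)\cos(2\pi h\cdot u)&=\sum_z\omega(z)\omega(z+u)+\eta(u)\label{Z1}\\
&=P(u)-\bar P-2m_1p\sum_z\omega(z)+\eta(u).\label{Z2}
\end{align}
The noise $\eta$ is even and Gaussian. Its values at different pairs $\pm u$ are independent and have variance at most $\sigma^2\mu$.

\section{The seeded recycling algorithm}

Put $M=\max(1,\mu)$. With a sufficiently large constant $C_1$, set
$$k=\lceil C_1M\rceil,\qquad \ell=\Big\lfloor\frac{\log V}{300\log k}\Big\rfloor,\qquad
\theta=(2^{-12}Nk^4)^\ell,\qquad \Lambda=(M\log V)^3 .$$
Let $r$ be the least odd integer above $15\log V/\ell$. We give each pair $\pm u\ne0$ one of $20\ell$ colours, independently and uniformly. Half of the colours are called step colours and the others leg colours.

A trial is a choice of $4k$ distinct pixels, the \emph{seeds}, divided into four groups of size $k$, and of $6r$ further pixels $t_{ab}$ ($a\le r$, $b\le6$), which may repeat. All trials are run in turn. Each has three parts.

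\head{Shortlist.}
A \emph{chain} with root $y_0=x$ consists of vertices $y_1,\dots,y_\ell\in\Gamma$ and of seeds $s_{ic}$ from group $c$, for $i\le\ell$ and $c\le4$. It has $5\ell$ edges $e$: the \emph{steps}, with vectors $u_e=y_i-y_{i-1}$, and the \emph{legs}, with vectors $u_e=y_i-s_{ic}$. It is \emph{colourful} if these vectors are nonzero and have distinct colours of the appropriate kind. We compute
$$\Phi(x)=\sum_{\text{colourful chains with root }x}\ \prod_eZ(u_e),\qquad T=\{x:\Phi(x)\ge\theta/2\}.$$

\head{Recycling.}
For $a=1,\dots,r$ we form
$$W_a(y)=\prod_{b=1}^6Z(y-t_{ab}),\qquad Y_a(x)=\sum_{y\in T}Z(x-y)W_a(y).$$
The candidate $\rho'(x)$ is the median of the $Y_a(x)/(m_7N)$, rounded to the nearest of $0,f_1,\dots,f_q$.

\head{Test.}
Let $S'$, $S_i'$, $P'$ belong to $\rho'$. We return $\rho'$ and stop if it has the correct cell content, $P'(u)\le\Lambda$ for $u\ne0$, and
\begin{equation}\label{test}
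\Big|\sum_{s\in S_i'}Z(y-s)-\alpha_if_iN\rho'(y)\Big|\le\Lambda\sqrt N\qquad\text{for all }i,y.
\end{equation}

The idea is as follows. If the seeds are atoms, each new vertex multiplies the signal by about $Nk^4$ and the background by about $(V\mu(k\mu)^4)^{1/2}=N(k\mu)^2$. A gain builds up as soon as $k$ exceeds a constant times $\mu$. The factor $W_a$ then plays a role similar to charge flipping. On average it is positive on atoms and nearly zero elsewhere, so false density enters the convolution with cancelling signs.

\section{Structure solution guarantee}

\noindent{\bf Theorem.} {\it Fix the weights, the abundances and $\sigma$. There is a constant $C_1$ such that, as $V\to\infty$ with
$$V^{-1/10}\le\mu\le\exp\big((\log V)^{1/3}\big),$$
the algorithm uses $V^{O(1+\mu)}$ arithmetic operations and, with probability $1-o(1)$, returns $\rho$ exactly, up to translation and inversion.}

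\medskip
The probability refers to the structure, the noise and the colouring. Table~1 compares the result with earlier guarantees. Those allow continuously distributed weights, whereas we have finitely many kinds of atoms.

\begin{table}[h]
\caption{Guarantees for random structures on a grid. Columns: source, geometry, data, number of atoms, conclusion}
\medskip
\centerline{\begin{tabular}{|l|l|l|l|l|}
\hline
\cite{JOH,NW} & aperiodic & exact & $V^{1/2-\varepsilon}$ & polynomial time\\
\cite{JOH,NW} & aperiodic & noisy & $V^{1/4-\varepsilon}$ & polynomial time\\
\cite{ZZ} & periodic & noisy & $c\sqrt V$, some $c$ & stability within a given support\\
\hline
this paper & periodic & noisy & $C\sqrt V$, every $C$ & polynomial time\\
\hline
\end{tabular}}
\end{table}

The operation count is immediate. There are at most $V^{4k+6r}$ trials, and $r=O(\log k)$. The sum $\Phi$ is computed recursively in the length of the chain, keeping only the last vertex and the set of colours used. Since $2^{20\ell}\le V$, each trial takes $V^{O(1)}$ operations. Correctness is proved in the next section. Lemmas~\ref{short} and~\ref{recycle} show that some trial produces $\rho$. Lemma~\ref{regular} shows that $\rho$ passes the test, and Lemma~\ref{unique} that only its translates and their inverses do.

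\section{Mathematical notes on the algorithm}

Throughout, $V$ is large. The constants $C$ and $c>0$ depend on the weights, the abundances and $\sigma$, but not on $C_1$. Put $\tau=2^{-\ell}$. We shall use
$$N\ge V^{9/20},\qquad p\le V^{-0.49},\qquad k^\ell\le V^{1/300}.$$
Both $k$ and $\Lambda$ are $\exp O((\log V)^{1/3})$, while $\ell$ is at least of order $(\log V)^{2/3}$. Hence any fixed power of $k\Lambda$ is $\tau^{-o(1)}$, and also $V^{o(1)}$. An equation $2x=a$ has at most eight solutions in $\Gamma$.

\subsection*{Regularity of the Patterson map}

\begin{lemma}\label{regular}
With probability $1-o(1)$ the following hold for all $i$, $u\ne0$, $h\ne0$ and $y\ne y'$:

{\rm(a)} $P(u),|\eta(u)|,|Z(u)|\le\Lambda$, \ $|F(h)|^2\le\Lambda N$, \ $\big||S_i|-\alpha_iN\big|\le\Lambda\sqrt N$;

{\rm(b)} $\big|\sum_{s\in S_i}Z(y-s)-\alpha_if_iN\rho(y)\big|\le\Lambda\sqrt N$;

{\rm(c)} $\big|\sum_{s\in S_i}Z(y-s)Z(y'-s)-\alpha_if_i^2N\rho(y)\rho(y')\big|\le\Lambda\sqrt N$.
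\end{lemma}

\head{Proof.}
Let $\Lambda_0=CM\log V$. Let $\mathcal G$ be the set of structures with $|S|\le2N$ in which each nonzero difference, and each sum, is realized by at most $\Lambda_0$ pairs of atoms. The pairs of distinct pixels with a given difference or sum split into at most three families of disjoint pairs. By Chernoff's bound, $\mathcal G$ therefore has probability at least $1-V^{-30}$. Part (a) follows from this, from Bernstein's inequality and from Gaussian tails.

For (c), first omit $\eta$ and condition on $\rho(y),\rho(y')$. Given that $s\in S_i$, expand $Z(y-s)Z(y'-s)$ by (\ref{Z1}). A term has zero mean if some pixel outside $\{s,y,y'\}$ occurs in it only once. For all but $O(1)$ values of $s$, what remains is $\omega(s)^2\omega(y)\omega(y')$ and $O(1)$ terms of mean $O(p)$. For the other $s$ the mean is $O(M)$. Thus the sum in (c) has mean $\alpha_if_i^2N\rho(y)\rho(y')+O(M)$.

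Within $\mathcal G$, adding an atom at $z\notin\{y,y'\}$ creates one new term, of size $O(\Lambda_0^2)$. It changes $P(y-s)$ only if $s+z'=y+z$ or $z'-s=z-y$ for some atom $z'$, which happens for $O(\Lambda_0)$ atoms $s$. The same is true with $y'$. By (\ref{Z2}) the whole sum changes by $O(\Lambda_0^2)$.

Since $\mathcal G$ is closed under removing atoms, the sum is Lipschitz on $\mathcal G$ in the Hamming distance, with constant $L=O(\Lambda_0^2)$. Extend it to all structures with the same constant. This changes its mean by $o(1)$. Revealing the pixels one at a time gives a martingale with increments at most $L$ and total conditional variance at most $NL^2$. Freedman's inequality bounds the probability of a deviation $t$ by $2\exp(-t^2/(2NL^2+2Lt/3))$. The deviation is therefore $O(\Lambda_0^2\sqrt{N\log V})$ with probability $1-V^{-10}$.

Now condition on a structure in $\mathcal G$. The terms linear in $\eta$ form a Gaussian of variance $O(\mu N\Lambda_0^2)$. In $\sum_s\eta(y-s)\eta(y'-s)$ each independent variable occurs in at most four terms, and all but $O(1)$ terms are centred. It splits into $O(1)$ sums of independent terms, to which Bernstein's inequality applies. Both contributions are $o(\Lambda\sqrt N)$ with probability $1-V^{-10}$. A union bound proves (c), and (b) is the same argument with one factor. \hfill$\Box$

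\subsection*{The background of the chain sum}

Insert (\ref{Z1}) into $\Phi$. Each edge either becomes a \emph{noise edge}, with factor $\eta(u_e)$, or is \emph{placed} on a tail $z$ and a head $z+u_e$, with factor $\omega(z)\omega(z+u_e)$. A chain is \emph{self-placed} if every step lies on $(y_{i-1},y_i)$ and every leg on $(s_{ic},y_i)$. Write $\Phi=\Phi_0+\Delta$, where $\Phi_0$ collects the self-placed chains.

We call the seeds \emph{generic} if $s_1+s_2=s_3+s_4$ among them implies $\{s_1,s_2\}=\{s_3,s_4\}$. Let $s_1,s_2,s_3$ be distinct generic seeds and $g_1,g_2,g_3$ any seeds. Then:
\begin{equation}\label{sidon}
\begin{array}{l}
\text{the sums $g_c+s_c$ are not all equal;}\\
\text{if the differences $g_c-s_c$ are all equal, they are zero.}
\end{array}
\end{equation}

\begin{lemma}\label{moment}
Fix generic seeds, a root $x$ and the colouring. Conditionally on any values of $\rho$ at the seeds and at $x$,
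$$\E\,\Delta(x)^2\le N^{2\ell}\big((Ck\mu)^{4\ell}+V^{-1/3}\big).$$
\end{lemma}

The proof has five parts. We assign an integer $j$ to each pattern of coincidences and show that the pattern is suppressed by $N^{-j}$. We then show that it is rigid except in $O(j)$ places, so that there are too few patterns to offset this factor.

\head{(i) Diagrams.}
A term of $\Delta(x)^2$ consists of two chains, neither self-placed. The pixels on which their edges are placed are \emph{sites}. The seeds and the root are \emph{ground} sites, and the others are \emph{free}. The \emph{diagram} of the term records which edge ends share a site and which ground sites are used. It is a graph on the sites. We regard all ground sites as lying in one component, the ground component.

A term has zero mean unless every free site carries at least two edge ends. We consider only diagrams realized by such terms. A component other than the ground component is \emph{trivial} if it has two sites. Because the chains are colourful, it has exactly one edge from each chain, and these are both steps or both legs. We call them \emph{mates}.

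Noise edges must likewise occur as mates, with $u_e=\pm u_{e'}$ and a factor at most $\sigma^2\mu$. A trivial component imposes the same condition and gives a factor $Vp^2=\mu$ in the bound below. We may therefore count noise mates as trivial components, at a total cost of $(1+\sigma^2)^{5\ell}$.

Fix a diagram with $v$ free sites, and the seeds $s_{ic}$ of both chains. Each term has mean at most $C^\ell p^v$ in modulus. The $2\ell$ vertices and $v$ free sites satisfy the $10\ell$ equations ``head $-$ tail $=u_e$''. Let $\mathcal L$ be the rational solution space of the homogeneous system, in which the seeds and the root are set to zero, and let $d=\dim\mathcal L$.

Each equation has at most four nonzero coefficients, all $\pm1$. By Hadamard's inequality a maximal nonsingular minor has modulus at most $2^{10\ell}$. Once the other $d$ unknowns are fixed, this bounds the number of solutions in each cyclic factor of $\Gamma$. So there are at most $2^{30\ell}V^d$ solutions, and the contribution is at most
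\begin{equation}\label{weight}
C^\ell V^dp^v=C^\ell N^{2\ell-j}\mu^{v-d},\qquad j=2\ell+v-2d .
\end{equation}
The sites determine the vertices, so $0\le v-d\le10\ell$.

\head{(ii) The exponent $j$ is nonnegative.}
Regard vertices, sites and edge vectors as linear forms on $\mathcal L$. A leg has the same form as its vertex. Choose among the $2\ell$ vertices a basis of their span, of size $D$. Every component other than the ground component can be translated freely, so $d$ equals $D$ plus the number of these components. If a component $K$ has $v_K$ free sites, put $\kappa_K=v_K$ for the ground component and $\kappa_K=v_K-2$ otherwise. Then
$$j=2\ell-2D+\sum_K\kappa_K .$$

Link two vertices if a leg of one is the mate of a leg of the other. Their forms then agree up to sign. A \emph{cluster} is a connected component of this relation, and it contains at most one basis vertex. A vertex is \emph{single} if it is alone in its cluster. All its legs then lie in nontrivial components. Let $b_1$ basis vertices be single and $b_2$ not, and put $w=2\ell-b_1-2b_2\ge0$. Then
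$$j=w-b_1+\sum_K\kappa_K.$$
A \emph{couple} is a cluster of size two containing a basis vertex. It has one vertex in each chain, and these are \emph{partners}. At most $3w$ vertices are neither single basis vertices nor in couples.

For nontrivial $K$, let $n_K$ single basis vertices have a leg in $K$. The edge forms of $K$ span at least $n_K$ dimensions, so $\kappa_K\ge n_K$ for the ground component.

For any other nontrivial $K$, the combinations of its sites with coefficient sum zero form a space of dimension $v_K-1$. This space maps onto the span of the edge forms. Different legs of a vertex lie on different pairs of sites, but have the same form. Two such legs in $K$ have independent incidence vectors, so the map has a kernel. Four such legs form a simple graph of rank at least three, so the kernel has dimension at least two. Hence
\begin{itemize}
\item $\kappa_K\ge\max(1,n_K-1)\ge n_K/2$ always;
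\item $\kappa_K\ge n_K$ if $K$ contains two legs of one vertex;
\item $\kappa_K\ge n_K+1$ if $K$ contains all four legs of one vertex.
\end{itemize}

Let $A$ be the set of single basis vertices whose legs all lie in one component, $a_K$ of them in $K$. Let $A'$ be the set of the other single basis vertices, and $Q=\sum_K(\kappa_K-a_K)$. By the bounds above, $\kappa_K-a_K$ is at least half the number of vertices of $A'$ that meet $K$. It is at least their full number if $K$ contains two legs of one vertex.

A vertex of $A'$ either meets at least three components, or meets two and has two legs in one of them. Therefore $Q\ge\frac32|A'|$, and
\begin{equation}\label{def}
j=w+Q-|A'|\ge w+Q/3\ge0 .
\end{equation}
In particular $w\le j$ and $|A'|\le2j$. Every nontrivial component other than the ground component has $\kappa_K-a_K\ge1$. So $v_K-a_K\le3(\kappa_K-a_K)$ for all nontrivial $K$, and the set $X$ of their free sites satisfies
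\begin{equation}\label{X}
|X|\le|A|+9j .
\end{equation}

\head{(iii) Rigidity.}
The span of the forms in $X$ contains the independent forms in $A$. By (\ref{X}), the linear relations among the sites of $X$ form a subspace of $\Q^X$ of dimension at most $9j$. Call a relation \emph{short} if it involves at most six sites. At most $9j$ short relations span all short relations. Hence all short relations are supported in one set $B\subset X$ with $|B|\le54j$.

The incidence vectors in $\Q^X$ of the legs of $y\in A$ differ by short relations. They therefore have a common restriction to $X\setminus B$. It cannot involve two sites, since the legs lie on different pairs. If it involves one site, we call that site the \emph{centre} of $y$. Each leg of $y$ then joins the centre to $B$ or to a ground site. The forms in $A$ lie in the span of $B$ and the centres, so there are at least $|A|-54j$ distinct centres. For each centre choose one vertex having it, and call that vertex a \emph{star}.

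Call a couple \emph{regular} if all its legs lie in trivial components. The forms of different couples are independent modulo the span of $A$, and the span of $X$ has dimension at most $9j$ modulo that span. So at most $9j$ couples are not regular. Altogether only $O(j)$ vertices are \emph{exceptional}, meaning neither stars nor members of regular couples.

Call a step \emph{regular} if it joins two stars and is placed on their centres, or if it joins members of regular couples and is the mate of the step joining their partners. Set aside the two steps at the root, the $O(j)$ steps with an exceptional end, and the mates of all these. Each remaining step has a form involving exactly two basis vertices. There are three cases.

If the step lies in a trivial component, its mate involves the same two basis vertices. A star is alone in its cluster, so both ends belong to couples and the step is regular.

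If it lies in a nontrivial component and joins two stars, it forms a short relation with one leg of each. Restricting to $X\setminus B$ shows that it is placed on their centres, so it is regular.

Otherwise its form lies in the span of $X$ and involves a couple. Each couple meets at most four steps. Among $n$ such steps we can therefore choose at least $n/7$ that meet disjoint sets of couples. Their forms are independent modulo the span of $A$, so $n\le63j$.

Thus all but $O(j+1)$ steps are regular.

\head{(iv) Diagrams with $j\ge1$.}
Such a diagram is determined by the following choices.
\begin{itemize}
\item The types of all vertices and steps, the orientations, and the matching of legs within regular couples: $C^\ell$ choices.
\item The partners in regular couples. Along a run of regular steps each partner is adjacent to the previous one. There are $O(j)$ runs, so there are $2^\ell\ell^{O(j)}$ choices.
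\item The end of each leg of a star other than its centre: at most $(54j+4k+1)^{8\ell}$ choices.
\item Both ends of each of the $O(j)$ remaining edges: $(k\ell)^{O(j)}$ choices.
\end{itemize}
There are $k^{8\ell}$ choices of the $s_{ic}$, and $\mu^{v-d}\le k^{10\ell}$. By (\ref{weight}), the total for a given $j$ is at most
$$N^{2\ell-j}\,C^\ell j^{8\ell}k^{26\ell}(k\ell)^{O(j)} .$$
Take $C_1\ge\max(C,256)$. Then $C^\ell k^{26\ell}\le V^{27/300}$ and $j^{8\ell}\le k^{\ell j}\le V^{j/300}$. The total is at most $N^{2\ell}V^{-0.35j}$, and the sum over $j\ge1$ is below $N^{2\ell}V^{-1/3}$.

\head{(v) Diagrams with $j=0$.}
Now there are no exceptional vertices, and there are no relations in $X$. A root step involves one basis vertex and any other step involves two. So the root steps can be mates only of each other, and all other steps are regular. Consequently either all $2\ell$ vertices are stars, or all belong to regular couples.

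Suppose that all are stars, and let $y$ have centre $z$. Its legs give the equations $y-s_c=\pm(z-g_c)$ in $\Gamma$, with a common sign and four distinct ground sites $g_c$. At least three of these sites are seeds. By (\ref{sidon}) the sign is positive and $z=y$, so all four legs are self-placed. The steps are not in trivial components, since their forms are independent. As $X$ has no relations, each has the incidence vector of its self-placement. At the root step the head is $y_1$, which forces the tail to be $x$. Both chains are thus self-placed, a case excluded from $\Delta$.

So all vertices are in regular couples, and $X$ is empty by (\ref{X}). The root steps have nonzero forms, so they must be mates. By regularity, $y_i$ and $y_i'$ are then partners for every $i$. This leaves $C^\ell$ diagrams, with $v=10\ell$ and $d=6\ell$. The matched legs of a couple give four equations $y_i-s=\pm(y_i'-s')$ with a common sign. By (\ref{sidon}), $s'=s$ in each, so there are only $k^{4\ell}$ choices of seeds. By (\ref{weight}) the total is at most $N^{2\ell}(Ck\mu)^{4\ell}$. \hfill$\Box$

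\subsection*{The shortlist}

\begin{lemma}\label{short}
With probability $1-o(1)$, some choice of seeds gives $|T|\le2\tau N^2$ and $|S\setminus T|\le\tau N$.
\end{lemma}

\head{Proof.}
Fix generic seeds and condition on their being atoms. We first estimate $\Phi_0$, given a structure with $|S|=(1+o(1))N$.

Fix a pixel $y'$ and a set of at most $5\ell-5$ used colours. We count the extensions of a chain from $y'$ by a vertex $y\in S$ and four seeds, such that the five new edges get distinct unused colours of the appropriate kind. At least $(k-1)k^3$ choices of seeds avoid $y'$. For each of them and all but $O(1)$ atoms $y$, the five vectors are nonzero and distinct up to sign. Their colours are then suitable with probability at least $4^{-5}$. The mean count is thus at least $2^{-11}Nk^4$.

The count depends on $O(kN)$ colours, each of which changes it by $O(k^5)$. By McDiarmid's inequality it falls below $2^{-12}Nk^4$ with probability at most $\exp(-cN/k^3)$. A union bound over the at most $2^{20\ell}V$ choices shows that, with probability $1-o(1)$, every root has at least $\theta$ colourful chains with all $y_1,\dots,y_\ell$ in $S$.

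If $x\in S$, each of these chains contributes at least $(1-m_1p)^{10\ell}=1-o(1)$ to $\Phi_0(x)$. An empty vertex carries at least five factors $\omega=-m_1p$. So the chains with an empty vertex contribute at most $\ell p^4(CNk^4)^\ell=o(\theta)$ in modulus. If $x\notin S$, the factor $\omega(x)$ gives $|\Phi_0(x)|\le p(CNk^4)^\ell=o(\theta)$. A pixel can therefore be misclassified only if $|\Delta(x)|\ge\theta/4$.

For large $C_1$, Lemma~\ref{moment} gives
$$\E\,\Delta(x)^2/\theta^2\le(C\mu/k)^{4\ell}+V^{-1/3}\le2\min(1,\mu)\,\tau^2,$$
whether or not $x$ is an atom. The expected number of empty pixels with $|\Delta|\ge\theta/4$ is thus $O(\tau^2N^2)$, and that of atoms is $O(\tau^2N)$. By Markov's inequality the required bounds hold with conditional probability $1-o(1)$, uniformly in the seeds.

A fraction $O(k^4/V)$ of all seed tuples is not generic. Hence the expected number of ordered $4k$-tuples of atoms that fail is $o(N^{4k})$. With probability $1-o(1)$ there are $(1+o(1))N^{4k}$ such tuples in all, so one succeeds. \hfill$\Box$

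\subsection*{One cycle of recycling}

\begin{lemma}\label{recycle}
If the conclusions of Lemmas~\ref{regular} and~\ref{short} hold, some choice of the $t_{ab}$ gives $\rho'=\rho$.
\end{lemma}

\head{Proof.}
Keep the structure, $Z$ and $T$ fixed, and draw the $t_{ab}$ independently and uniformly from $S_1$. Put $\varepsilon=\Lambda/\sqrt N$. For one such draw $t$ and $y\ne y'$, Lemma~\ref{regular} gives
$$\E Z(y-t)=\rho(y)+O(\varepsilon),\qquad \E Z(y-t)Z(y'-t)=\rho(y)\rho(y')+O(\varepsilon).$$
The corresponding moments of $W_a$ are the sixth powers of these. Let $U=W_a-\rho^6$. For $y\ne y'$, the moment $\E\,U(y)U(y')$ is $O(\varepsilon)$ if both pixels are atoms and $O(\varepsilon^6)$ otherwise. For $y=y'$ it is $O(\Lambda^{12})$. Hence
$$\E\Big(\sum_{y\in T}Z(x-y)U(y)\Big)^2\le C\Lambda^2\big(\Lambda^{12}|T|+\varepsilon N^2+\varepsilon^6V^2\big)\le C\Lambda^{14}\tau N^2 .$$
By (a), (b) and the bound on $|S\setminus T|$,
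$$\sum_{y\in T}Z(x-y)\rho(y)^6=m_7N\rho(x)+O(\Lambda\sqrt N+\Lambda\tau N)=m_7N\rho(x)+o(N).$$
By Chebyshev's inequality, $Y_a(x)/(m_7N)$ rounds to a wrong value with probability at most $\tau^{1/2}$. The $Y_a(x)$ are independent, so their median rounds wrongly with probability at most $2^r\tau^{r/4}\le V^{-2}$. A union bound over $x$ completes the proof. \hfill$\Box$

\subsection*{No false solution is accepted}

\begin{lemma}\label{unique}
With probability $1-o(1)$, every $\rho'$ that passes the test equals $\rho$ up to translation and inversion.
\end{lemma}

\head{Proof.}
Assume the conclusions of Lemma~\ref{regular}. The test is invariant under translation and inversion. If $\rho'$ passes, then
\begin{equation}\label{H}
H(x):=\sum_y\rho'(y)Z(x-y)=m_2N\rho'(x)+O(\Lambda\sqrt N).
\end{equation}

\head{Large overlap.}
Suppose that, after a translation and possibly an inversion, $J=S\cap S'$ has at least $N^{3/4}$ points. Estimate $\sum_{s\in S}H(s)^2$ in two ways, by (\ref{H}) and by (a) and (c):
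$$m_2^2N^2\sum_J\rho'^2\le m_2N\Big(\sum_J\rho\rho'\Big)^2+O(\Lambda^2N^{5/2}).$$
The Cauchy--Schwarz inequality gives $\sum_J\rho^2\ge m_2N-O(\Lambda^2N^{3/4})$. Hence $S$ and $S'$, which have equal size, differ in $O(\Lambda^2N^{3/4})$ pixels. Summing (b) and (\ref{test}) over $i$ now gives $m_1N|\rho(y)-\rho'(y)|=o(N)$ for every $y$. So $\rho'=\rho$.

\head{Small overlap.}
Suppose next that some accepted $\rho'$ has all these overlaps below $N^{3/4}$. We show that a few atoms could then be predicted from the others, which is improbable.

For a fixed $\rho'$ with $P'\le\Lambda$ off the origin and at most $2N$ atoms, $\sum_{u\ne0}P'(u)\eta(u)$ is Gaussian with variance $O(\mu\Lambda N^2)$. There are $V^{O(N)}$ such $\rho'$. With probability $1-o(1)$ the sum is $o(N^2)$ for all of them, and we assume this too.

Multiply (\ref{H}) by $\rho'(x)$, sum over $x$ and use (\ref{Z2}). Since $P$ and $P'$ have the same sum over $u\ne0$, we get
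$$(m_2^2+o(1))N^2=\sum_{u\ne0}P'(u)\big(P(u)-\bar P\big)=\sum_{u\ne0}P(u)\big(P'(u)-\bar P\big)=\sum_x\rho(x)\psi(x).$$
Here $\psi$ is the convolution of $\rho$ with $\chi=(P'-\bar P)1_{u\ne0}$. As $|\psi|=O(\Lambda N)$ and $m_1\le m_2^2$, at least $cN/\Lambda$ atoms have $\psi\ge N/2$. Also $\sum\chi^2=O(\Lambda N^2)$ and $\sum\chi=O(\Lambda N^{3/2})$. Parseval's identity and (a) give $\sum\psi^2=O(\Lambda^3N^3)$. So at most $\Lambda^4N$ pixels have $\psi\ge N/4$.

Having chosen $\rho'$, delete a uniformly random set $R$ of $n=\lceil\Lambda^5\rceil$ atoms. Let $\rho_0$ be what remains, and put $t=\lceil\Lambda^3\rceil$. The convolution $\psi_0$ of $\rho_0$ with $\chi$ differs from $\psi$ by $O(n\Lambda)$. Thus $\Omega=\{\psi_0\ge N/3\}$ has at most $\Lambda^4N$ pixels. At least $c\Lambda^4$ points of $R$ have $\psi\ge N/2$ on average, and their number is hypergeometric. So $\Omega$ contains at least $6t$ points of $R$ with probability at least $1/2$.

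The set $\Omega$ is determined by $\rho_0$ and $\rho'$. We claim that $\rho_0$ and $\eta$ leave only $V^t$ possibilities for $\rho'$. Let $P_0$ be the Patterson function of $\rho_0$, and $Z_0=(P_0-\bar P+\eta)1_{u\ne0}$. Then
$$0\le\sum_{s\in S'\setminus\{x\}}(P-P_0)(x-s)\le C\sum_{z\in R}\Big(|S'\cap(S+x-z)|+|S'\cap(x+z-S)|\Big)=O(nN^{3/4}).$$
By (\ref{test}) and (\ref{Z2}), the average of $Z_0(x-s)$ over $s\in S'$ is therefore $m_1\rho'(x)+o(1)$, uniformly in $x$. Since $|Z_0|=O(\Lambda)$, Hoeffding's inequality provides $t$ points of $S'$ whose average has the same property. Rounding recovers $\rho'$ from these $t$ points, which proves the claim.

Finally, under the original law and given $\rho_0$ and $\eta$, the set $R$ is uniform among the $n$-subsets of the pixels that are empty in $\rho_0$. Consider $V^t$ given sets, each of size at most $\Lambda^4N$. The probability that one of them contains $6t$ points of $R$ is at most
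$$V^t\,(2n\Lambda^4N/V)^{6t}\le V^{-t}.$$
The small-overlap case thus has probability at most $2V^{-t}+o(1)$. This proves the lemma and the theorem. \hfill$\Box$

\section{Conclusion}

We proved that random periodic structures can be solved ab initio in polynomial time at any fixed density of Patterson peaks. The result allows several kinds of atoms and any fixed relative noise level. It includes a test that recognizes the true structure. The exponent of the running time is linear in $\mu$, the same dependence that was observed for an iterative method in \cite{ELB}.

The theorem concerns a new algorithm, and the convergence of charge flipping itself remains open. Our atoms are independent and sit on grid points, and all nonzero frequencies of the grid are measured. The constants are large, and we made no numerical tests and claim no practical advantage over existing programs. The natural next step is to extend Lemma~\ref{moment} to off-grid atoms observed within a resolution sphere.

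\end{document}
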